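\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Axiom}{Axiom}
\newtheorem{Rule}{Rule}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\N}{\mathcal{N}}
\newcommand{\pref}{\overline{\succ}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\one}{\mathbf{1}}

\title{Bayesian causality: A short proof of the DAG representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\cite{schenone} gives five axioms on preferences over policy interventions and acts that characterize when a decision maker's causal graph is a directed acyclic graph representing her beliefs. We give a short, self-contained proof of this theorem. Both directions pass through one identity, and neither uses d-separation or any outside result on graphical models. The printed statement quantifies over intervention values differently in one axiom and in the definition of minimality. An example shows that this mismatch must be removed, and our proof covers both ways of removing it. We also give a direct proof of the companion theorem, that a sixth axiom is equivalent to two rules of causal calculus.
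\end{abstract}

\section{Introduction}

An agronomist (Dana) has to forecast the yield of a field. She knows the value of each variable that, in her view, affects yield directly. A vendor offers her measurements of other variables, none of them downstream of yield. She declines, for two reasons:
\begin{enumerate}[label=(\roman*)]
\item if some measurement were useful, she could find a useful one none of whose causes is useful;
\item but once she knows the causes of that variable, the variable itself tells her nothing more about yield.
\end{enumerate}
Provided that useless measurements remain useless when bundled, these two statements show that the vendor has nothing to sell.

Dana's argument is the main step in the representation theorem of \cite{schenone}. In that paper a decision maker (DM) chooses a policy intervention together with an act in the sense of \cite{savage}, and her choices reveal which variables she regards as causes of which. Its Theorem 1 states that five axioms hold exactly when the revealed causal graph is a directed acyclic graph (DAG) that represents her preferences, and that no other DAG then does so. We give a simpler proof of this result.

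\paragraph{One identity for both directions} The original proof has nine lemmas and a corollary. Two of the lemmas are case analyses of undirected paths, which become statements about beliefs through the theorem that d-separation implies conditional independence. We use no undirected paths and no such theorem. Instead we consider the identity that Dana asserts: after any intervention,
\begin{center}
belief about $i$ given its non-descendants $\;=\;$ belief about $i$ given its causes.
\end{center}
One lemma shows that this identity is equivalent to factorization along the graph, and the same lemma handles minimality. A second shows that it is equivalent to the two independence axioms. Two other axioms restate parts of the conclusion, and uniqueness follows by intervening on all but two variables. The only facts about probability that we need are the chain rule and the law of total probability.

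\paragraph{A quantifier} As printed, the first axiom requires a cause to matter at one value, at least, of the intervened variables, while the definition of representation requires it to matter at all of them. Read literally, the axioms therefore do not imply minimality (Example \ref{ex:quantifier}). One can keep the axiom and adjust the definition, or keep the definition and adjust the axiom. We prove both versions at once, and they give every other part of the printed statement.

\paragraph{Identification} Theorem 2 of \cite{schenone} shows that a sixth axiom is equivalent to two rules of causal calculus. One direction is obtained there by citing \citet[Theorem 3]{pearl}. We prove both directions from the definitions. This part is separate from, and not needed for, the proof of Theorem \ref{th:one}.

\paragraph{DAGs in causal inference} Our ingredients are known; the contribution is the shorter route through them. Lemma \ref{lem:factor} is a form of the classical equivalence between factorization and the local Markov property \citep{lauritzen}, which Schenone also invokes. The step behind Dana's argument appears, as an induction, in Schenone's Lemma 7 and earlier in \citet[Theorem 1]{sadeghiwermuth}. The latter result assumes the composition property for all conditioning sets, which the axioms do not provide. Our uniqueness argument shortens the two-variable argument of Schenone's Lemma 9. Lemma \ref{lem:requisite} is the description of requisite probability nodes in \cite{shachter}, and treating an intervention as a change of one factor follows \cite{spirtes} and \cite{pearl}. We prove all of these statements in the form in which we use them. Different conditions on families of intervention distributions are studied by \cite{bareinboim} and \cite{sadeghisoo}.

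\paragraph{DAGs in economic theory} \cite{spiegler} uses DAGs to model a DM's subjective view of causation. \cite{ellis} recover such a view from stochastic choice, and \cite{halpern} recover a structural model from preferences over interventions. Their primitives and theorems differ from those considered here.

Sections \ref{sec:model} to \ref{sec:axioms} recall Schenone's model, definitions and axioms. Section \ref{sec:results} states the results, and Appendix \ref{app:proofs} proves them.

\section{Model}\label{sec:model}

\subsection{Notation}

The variables form a finite set $\N$, and variable $i$ takes values in a finite set $X_i$. For $A\subset\N$ we write $X_A=\prod_{i\in A}X_i$, with typical element $x_A$, and $x_{-A}=x_{\N\setminus A}$. Subvectors in the same formula come from a single $x\in X_\N$. The symbol $\subset$ allows equality.

In a directed graph on $\N$, $Pa(i)$ is the set of parents of $i$. The descendants of $i$ are the nodes reached from $i$ along one or more arrows, and $ND(i)$ is the set of nodes other than $i$ that are not descendants of $i$. Two nodes are adjacent if an arrow joins them.

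\subsection{Intervention preferences}

A \emph{policy} fixes the variables in a set $K\subset\N$ at values $x_K$. An \emph{act} under this policy is a real function of $x_{-K}$. The DM has a preference $\pref$ over pairs consisting of a policy and an act. Holding the policy fixed gives the \emph{intervention preference} $\succ_{x_K}$ over acts.

Let $\{i\}$, $A$ and $K$ be disjoint. Intervening at $x_K$ and conditioning on $x_A$ induces a ranking of the acts $f,g\in\mathbb{R}^{X_i}$:
\[
f\succ^i_{x_K\mid x_A}g\quad\Longleftrightarrow\quad \one_{x_A}f\succ_{x_K}\one_{x_A}g .
\]
Here $\one_{x_A}f$ pays according to $f$ if $x_A$ occurs and pays zero otherwise. We write $\succ^i_{x_K}$ when $A$ is empty.

\section{Definition of causality}

\begin{Definition}[Bayesian causality]\label{def:cause}
A variable $j\neq i$ is a \emph{cause} of $i$ if, for some $x$, the rankings $\succ^i_{x_{-i}}$ and $\succ^i_{x_{-\{i,j\}}}$ differ.
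\end{Definition}

The set of causes of $i$ is $Ca(i)$. The \emph{causal graph} $G(\pref)$ has an arrow $j\to i$ exactly when $j\in Ca(i)$. Unless another graph is named, descendants are taken in $G(\pref)$. A variable is an \emph{indirect cause} of each of its descendants.

\section{Representations}

\paragraph{Expected utility}
\begin{Assumption}\label{ass:seu}
Each $\succ_{x_K}$ is a subjective expected utility preference with a full-support belief $\mu_{x_K}$ on $X_{\N\setminus K}$ and an increasing utility $u$ that does not depend on the policy. Beliefs are unique: distinct distributions on $X_i$ give, with $u$, distinct rankings of $\mathbb{R}^{X_i}$.
\end{Assumption}

This is Schenone's Assumption 1 in the sense in which his proofs use it. They take $u$ to be common to all policies, and they identify conditional rankings with conditional beliefs. The last sentence of the assumption records this identification, which is automatic when $u$ is continuous and nonconstant.\footnote{The vectors $u\circ f-u\circ g$ then cover a neighborhood of zero in $\mathbb{R}^{X_i}$. Two probability vectors whose inner products with all these vectors have the same signs are proportional, hence equal.} We write $\mu$ for the belief when $K=\emptyset$.

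When $\one_{x_A}f$ is compared with $\one_{x_A}g$, the terms outside the event $x_A$ cancel. So $\succ^i_{x_K\mid x_A}$ is the expected utility ranking for the distribution $\mu_{x_K}(\cdot\mid x_A)$ on $X_i$. Hence \emph{two such rankings coincide if and only if the two distributions coincide}. We use this to read every definition and axiom as a statement about beliefs.

\paragraph{DAG representation of preferences} Throughout, $\Q$ stands for one of the words ``some'' and ``every''. It is the same word in Definition \ref{def:rep} and in Axiom \ref{ax:1}.

\begin{Definition}\label{def:rep}
A DAG $G$ on $\N$ \emph{represents} $\pref$ if the following hold.
\begin{enumerate}[label=(\alph*)]
\item \emph{Factorization.} For all $K$ and $x$,
\[
\mu_{x_K}(x_{-K})=\prod_{i\notin K}\mu_{x_K}(x_i\mid x_{Pa(i)\setminus K}).
\]
\item \emph{Minimality.} There is no $K$ with sets $T_i\subset Pa(i)\setminus K$ $(i\notin K)$, at least one inclusion being strict, such that for $\Q$ value $x_K$,
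\[
\mu_{x_K}(x_{-K})=\prod_{i\notin K}\mu_{x_K}(x_i\mid x_{T_i})\quad\text{for all }x_{-K}.
\]
\item \emph{Orientation.} If $j\to i$, then $\mu_{x_{-\{i,j\}}}(x_i\mid x_j)=\mu_{x_{-i}}(x_i)$ for all $x$.
\end{enumerate}
\end{Definition}

With $\Q=$ ``some'', this is Schenone's Definition 4, with his Definition 3 written out.

\section{Axioms}\label{sec:axioms}

Let $\{i\}$, $J$, $A$ and $K$ be disjoint. We say that $i$ is \emph{independent of $J$ given $A$ at $x_K$} if the rankings $\succ^i_{x_K\mid x_{A\cup J}}$ and $\succ^i_{x_K\mid x_A}$ coincide for all $x_{A\cup J}$. In terms of beliefs,
\[
\mu_{x_K}(x_i\mid x_{A\cup J})=\mu_{x_K}(x_i\mid x_A)\quad\text{for all }x_i\text{ and }x_{A\cup J}.
\]
This is ordinary conditional independence, so it is symmetric in $i$ and $j$ when $J=\{j\}$. We write $i\perp_K J\mid A$ if it holds at every $x_K$. The axioms are numbered as in \cite{schenone}.

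\begin{Axiom}\label{ax:1}
Let $\{i\}$, $J$, $K$ be disjoint. If, for $\Q$ value $x_K$, $i$ is independent of $J$ given $Ca(i)\setminus(J\cup K)$ at $x_K$, then $J\cap Ca(i)=\emptyset$.
\end{Axiom}

With $\Q=$ ``every'', this is Schenone's Axiom 1. As in his proof, intervened variables are left out of the conditioning set.

\begin{Axiom}\label{ax:2}
Let $\{i\}$, $J$, $K$ be disjoint, with $J\subset ND(i)\setminus Ca(i)$. If $i\perp_K j\mid Ca(i)\setminus K$ for each $j\in J$, then $i\perp_K J\mid Ca(i)\setminus K$.
\end{Axiom}

\begin{Axiom}\label{ax:3}
If $i,j\notin K$ are distinct and neither is a cause of the other, then $i\perp_K j\mid (Ca(i)\cup Ca(j))\setminus K$.
\end{Axiom}

\begin{Axiom}\label{ax:4}
If $j\in Ca(i)$, then the rankings $\succ^i_{x_{-i}}$ and $\succ^i_{x_{-\{i,j\}}\mid x_j}$ coincide for all $x$.
\end{Axiom}

\begin{Axiom}\label{ax:5}
Each nonempty $I\subset\N$ has a member with no cause in $I$.
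\end{Axiom}

In Dana's argument, Axiom \ref{ax:5} gives (i), Axiom \ref{ax:3} gives (ii), and Axiom \ref{ax:2} is the proviso about bundles. The last axiom is needed only in Section \ref{sec:identification}.

\begin{Axiom}\label{ax:6}
For all $i$, $L\subset\N\setminus\{i\}$ and $x$, the rankings $\succ^i_{x_L\mid x_{Ca(i)\setminus L}}$ and $\succ^i_{\emptyset\mid x_{Ca(i)}}$ coincide.
\end{Axiom}

\section{Results}\label{sec:results}

\begin{Theorem}[Schenone]\label{th:one}
Under Assumption \ref{ass:seu}, and for either choice of $\Q$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Axioms \ref{ax:1}--\ref{ax:5} hold;
\item $G(\pref)$ is a DAG and represents $\pref$.
\end{enumerate}
When they hold, $G(\pref)$ is the only DAG that represents $\pref$.
\end{Theorem}

\paragraph{What each axiom delivers} The proof matches the axioms with the parts of (ii). Axiom \ref{ax:5} is acyclicity, and Axiom \ref{ax:4} is orientation. Given acyclicity, Axioms \ref{ax:2} and \ref{ax:3} together are equivalent to factorization. Given factorization, Axiom \ref{ax:1} is equivalent to minimality.

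\paragraph{The printed statement} The original has ``every'' in Axiom \ref{ax:1} and ``some'' in minimality. Minimality with ``some'' implies minimality with ``every''. So Theorem \ref{th:one} with $\Q=$ ``every'' gives the implication from (ii) to (i), and the uniqueness claim, as printed. It also shows that the printed axioms imply acyclicity, factorization and orientation. The one remaining claim, that they imply minimality at each separate value $x_K$, is false. The obstacle is context-specific independence in the sense of \cite{boutilier}.

\begin{Example}\label{ex:quantifier}
Take three variables with values in $\{0,1\}$. Let $q_1=q_2=1/2$ and $q_3(1\mid x_1,x_2)=(1+x_1x_2)/3$. The DM maximizes expected payoff with beliefs $\mu_{x_K}(x_{-K})=\prod_{i\notin K}q_i$. Her causal graph is $1\to3\leftarrow2$, and factorization and orientation hold by construction. Since $q_3$ varies with $x_1$ when $x_2=1$, and with $x_2$ when $x_1=1$, minimality holds with ``every''. By Theorem \ref{th:one}, the printed axioms hold. But after the intervention $x_2=0$, variables $1$ and $3$ are independent, so minimality fails with ``some''.
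\end{Example}

\subsection{Identification of intervention beliefs}\label{sec:identification}

A \emph{path} in a DAG is a sequence of nodes in which consecutive nodes are adjacent. As in \cite{schenone}, nodes may repeat. An inner position on a path is a \emph{collider} if both neighboring arrows point to it, and a \emph{non-collider} otherwise. A set $W$ \emph{blocks} the path if some non-collider lies in $W$, or some collider neither lies in $W$ nor has a descendant in $W$. It \emph{d-separates} $J$ from $t$ if it blocks all paths between them.\footnote{Requiring distinct nodes gives the same notion. Suppose a shortest unblocked path between two given nodes visits $v$ twice, and delete the stretch between the visits. Only the merged position could block the new path, and only if it is inner. If it is a non-collider, so was one of the two visits, and $v\notin W$. If it is a collider, then either the first visit was a collider or the old path followed arrows from that visit to a collider, since it could not follow arrows back to $v$. In both cases $v$ is in $W$ or has a descendant there. So the shorter path is unblocked, a contradiction.}

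In both rules, $\{t\}$, $I$, $J$, $K$ are arbitrary disjoint sets of variables.

\begin{Rule}[Exchange]\label{rule:1}
Delete from $G(\pref)$ the arrows into $I$ and the arrows out of $t$. If $K\cup I$ d-separates $J$ from $t$ in the resulting graph, then $\mu_{x_I,x_t}(x_J\mid x_K)=\mu_{x_I}(x_J\mid x_K,x_t)$.
\end{Rule}

\begin{Rule}[Eliminate]\label{rule:2}
Delete from $G(\pref)$ the arrows into $I$. If $t$ is not an indirect cause of any variable in $K$, delete the arrows into $t$ as well. If $K\cup I$ d-separates $J$ from $t$ in the resulting graph, then $\mu_{x_I,x_t}(x_J\mid x_K)=\mu_{x_I}(x_J\mid x_K)$.
\end{Rule}

\begin{Theorem}[Schenone]\label{th:two}
Under Assumption \ref{ass:seu} and Axioms \ref{ax:1}--\ref{ax:5}, for either choice of $\Q$, Axiom \ref{ax:6} holds if and only if Rules \ref{rule:1} and \ref{rule:2} hold.
\end{Theorem}

The proof uses only acyclicity and factorization, so this theorem holds exactly as printed.

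\section{Conclusions}

The representation theorem rests on one property of beliefs: given its causes, a variable is independent of its other non-descendants. Working with that property directly makes both directions short and shows which axiom corresponds to which part of the representation. It also shows that the first axiom and the definition of minimality express the same condition, once they treat intervention values in the same way. Path arguments are needed only for the rules of causal calculus, whose statements refer to paths.

\appendix
\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{th:one}}

Axiom \ref{ax:5} says that $G(\pref)$ is acyclic: the nodes of a cycle violate it, and tracing causes backward inside a set that violates it produces a cycle. So (i) and (ii) both include acyclicity. We assume it from now on, and number the variables so that causes come before their consequences.

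Given $K$ and $i\notin K$, write
\[
P_i=Ca(i)\setminus K,\qquad S_i=ND(i)\setminus K,\qquad \nu(i\mid A)=\mu_{x_K}(x_i\mid x_A).
\]
The set $S_i$ contains every non-intervened variable that precedes $i$, and in particular $P_i\subset S_i$. Equalities between the functions $\nu(i\mid A)$ are meant for all $x$, or for all $x_{-K}$ when we fix $x_K$. At each $x_K$, averaging over $x_{C\setminus B}$ given $x_B$ shows that
\begin{equation}\label{eq:avg}
A\subset B\subset C\ \text{ and }\ \nu(i\mid C)=\nu(i\mid A)\quad\Longrightarrow\quad \nu(i\mid B)=\nu(i\mid A).
\end{equation}

\begin{Lemma}\label{lem:factor}
Fix $x_K$ and sets $T_i\subset P_i$ $(i\notin K)$. Then $\mu_{x_K}=\prod_{i\notin K}\nu(i\mid T_i)$ if and only if $\nu(i\mid S_i)=\nu(i\mid T_i)$ for all $i\notin K$.
\end{Lemma}

\begin{proof}
\emph{If.} The chain rule gives $\mu_{x_K}=\prod_{i\notin K}\nu(i\mid B_i)$, where $B_i=\{j\notin K:j<i\}$. Since $T_i\subset B_i\subset S_i$, \eqref{eq:avg} turns each factor into $\nu(i\mid T_i)$.

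\emph{Only if.} Sum the product over the non-intervened descendants of $i$, from last to first. At its turn, each of them occurs only in its own factor, which sums to one. This leaves
\[
\mu_{x_K}(x_i,x_{S_i})=\nu(i\mid T_i)\prod_{j\in S_i}\nu(j\mid T_j).
\]
The product over $S_i$ does not involve $x_i$, so $\nu(i\mid S_i)=\nu(i\mid T_i)$.
\end{proof}

\begin{Lemma}\label{lem:local}
Axioms \ref{ax:2} and \ref{ax:3} hold if and only if $\nu(i\mid S_i)=\nu(i\mid P_i)$ for all $K$ and $i\notin K$.
\end{Lemma}

\begin{proof}
\emph{If.} By \eqref{eq:avg}, $\nu(i\mid B)=\nu(i\mid P_i)$ whenever $P_i\subset B\subset S_i$. The choice $B=P_i\cup J$ gives the conclusion of Axiom \ref{ax:2}. In Axiom \ref{ax:3} we may assume $j<i$ by symmetry, and the choices $B=P_i\cup P_j$ and $B=P_i\cup P_j\cup\{j\}$ give its conclusion.

\emph{Only if.} Fix $K$ and $i$. Let $I$ be the set of $j\in S_i\setminus P_i$ for which $\nu(i\mid P_i\cup\{j\})$ and $\nu(i\mid P_i)$ differ at some $x$. Axiom \ref{ax:2}, applied to $J\setminus P_i$, gives
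\begin{equation}\label{eq:bundle}
\nu(i\mid P_i\cup J)=\nu(i\mid P_i)\quad\text{for every }J\subset S_i\setminus I.
\end{equation}
So it suffices to show that $I$ is empty. If it is not, Axiom \ref{ax:5} gives $j\in I$ with no cause in $I$. Causes of a non-descendant of $i$ are non-descendants of $i$, so $P_j\subset S_i\setminus I$. Neither of $i,j$ is a cause of the other, so Axiom \ref{ax:3} and \eqref{eq:bundle} give
\[
\nu(i\mid P_i\cup P_j\cup\{j\})=\nu(i\mid P_i\cup P_j)=\nu(i\mid P_i).
\]
By \eqref{eq:avg}, $\nu(i\mid P_i\cup\{j\})=\nu(i\mid P_i)$, which contradicts $j\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
\emph{Equivalence.} Axiom \ref{ax:4}, read in terms of beliefs, is orientation for $G(\pref)$. By Lemma \ref{lem:local} and Lemma \ref{lem:factor} with $T_i=P_i$, Axioms \ref{ax:2} and \ref{ax:3} are equivalent to factorization. It remains to show that, when these hold, Axiom \ref{ax:1} is equivalent to minimality.

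By the two lemmas, sets $T_i\subset P_i$ factorize $\mu_{x_K}$ exactly when $\nu(i\mid T_i)=\nu(i\mid P_i)$ at $x_K$ for all $i\notin K$. We are free to shrink just one of the sets $P_i$. So minimality fails exactly when there are $K$, $i\notin K$ and $T\subsetneq P_i$ such that
\begin{equation}\label{eq:redundant}
\nu(i\mid P_i)=\nu(i\mid T)\quad\text{for $\Q$ value }x_K.
\end{equation}
If \eqref{eq:redundant} holds, then $J=P_i\setminus T$ violates Axiom \ref{ax:1}. Conversely, if $i,J,K$ violate Axiom \ref{ax:1}, put $T=P_i\setminus J$. Then $T\subsetneq P_i\subset T\cup J$, and \eqref{eq:avg} gives \eqref{eq:redundant}.

\emph{Uniqueness.} Assume (ii), let the DAG $G$ represent $\pref$, and let $K=\N\setminus\{i,j\}$ with $i\neq j$. If $i$ and $j$ are not adjacent in $G$, factorization makes them independent under every $\mu_{x_K}$. If they are adjacent, minimality makes them dependent under at least one. The same is true of $G(\pref)$, so the two DAGs have the same adjacent pairs. If $j\to i$ in $G$, orientation and this dependence give an $x$ with
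\[
\mu_{x_{-i}}(x_i)=\mu_{x_K}(x_i\mid x_j)\neq\mu_{x_K}(x_i).
\]
Thus $j\in Ca(i)$. Every arrow therefore has the same direction in both DAGs, and $G=G(\pref)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:two}}

Consider any DAG and disjoint sets of nodes $J$ and $W$. Call a path \emph{open} if all its colliders lie in $W$ and all its non-colliders lie outside $W$. An open path is not blocked by $W$. Let $A$ consist of $J\cup W$ and all their ancestors. Let $R$ consist of $J$ and of those $v\in A$ at which some open path from $J$ ends
\begin{itemize}
\item with an arrow into $v$, if $v\in W$;
\item with an arrow out of $v$, if $v\notin W$.
\end{itemize}
For $v\in J$ we use the path consisting of $v$ alone.

\begin{Lemma}\label{lem:requisite}
Let $\rho=\prod_v q_v(x_v\mid x_{Pa(v)})$, where the $q_v$ are probability kernels, possibly with zeros. Whenever $\rho(x_W)>0$, the value $\rho(x_J\mid x_W)$ is determined by the kernels $q_v$ with $v\in R$.
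\end{Lemma}

\begin{proof}
Put $U=R\setminus W$, so that $J\subset U$. We make two claims.

\emph{(1) If $v\in R$ and $u\to v$, then $u\in U\cup W$.} The path to $v$ stays open when extended to $u$. It then ends with an arrow out of $u$, so $u\in U$ unless $u\in W$.

\emph{(2) If $u\in U$, $u\to v$ and $v\in A$, then $v\in R$.} Take a directed path, possibly of length zero, from $v$ to $J\cup W$, and stop at its first node $w\in J\cup W$. If $w\in J$, then $w\in R$. If $w\in W$, the open path to $u$ followed by $u\to v\to\cdots\to w$ shows that $w\in R$. Applying (1) backward from $w$ to $v$ gives $v\in R$.

Summing out the variables outside $A$, from last to first in an order that puts parents before children, gives
\[
\rho(x_A)=\prod_{v\in R}q_v\cdot\prod_{v\in A\setminus R}q_v .
\]
By (1), the first product involves only $x_{U\cup W}$. By (2), the second does not involve $x_U$. Hence $\rho(x_U\mid x_W)$, as a function of $x_U$, is proportional to the first product.
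\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
In terms of beliefs, Axiom \ref{ax:6} reads
\begin{equation}\label{eq:six}
\mu_{x_L}(x_i\mid x_{Ca(i)\setminus L})=\mu(x_i\mid x_{Ca(i)}).
\end{equation}

\emph{The axiom implies the rules.} Put $q_v=\mu(x_v\mid x_{Ca(v)})$. Factorization and \eqref{eq:six} give $\mu_{x_L}=\prod_{v\notin L}q_v$ for every $L$. Fix $x_I$ and delete the nodes of $I$ from $G(\pref)$. Then $\mu_{x_I}$ is a product of kernels on the remaining DAG. Replacing $q_t$ by the point mass at $x_t$ turns it into $\mu_{x_I,x_t}$, with $t$ held at $x_t$. Apply Lemma \ref{lem:requisite} to this DAG, with $W=K\cup\{t\}$ for Rule \ref{rule:1} and $W=K$ for Rule \ref{rule:2}. In each case the rule's conclusion holds if $t\notin R$.

Suppose instead that $t\in R$, so that an open path avoiding $I$ runs from $J$ to $t$. We find a path between $J$ and $t$, in the graph specified by the rule, that $K\cup I$ does not block.
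\begin{itemize}
\item For Rule \ref{rule:1}, stop the open path at its first visit to $t$. Since $t\in W$, it arrives by an arrow into $t$. So it uses no arrow out of $t$, and its colliders lie in $K$.
\item For Rule \ref{rule:2}, if $t$ is an indirect cause of a variable in $K$, use the open path itself.
\item For Rule \ref{rule:2} in the other case, $t\in A$ gives a directed path from $t$ to $J$ that avoids $I$ and $K$. It uses no arrow into $t$.
\end{itemize}
Each case contradicts the rule's hypothesis.

\emph{The rules imply the axiom.} Fix $i$, a nonempty $L\subset\N\setminus\{i\}$, and $t\in L$. Put $I=L\setminus\{t\}$, $J=\{i\}$ and $K=Ca(i)\setminus L$. It suffices to prove
\[
\mu_{x_L}(x_i\mid x_{Ca(i)\setminus L})=\mu_{x_I}(x_i\mid x_{Ca(i)\setminus I}),
\]
since removing the elements of $L$ one at a time then gives \eqref{eq:six}. This equality is the conclusion of Rule \ref{rule:1} if $t\in Ca(i)$, and of Rule \ref{rule:2} otherwise.

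In the graph specified by that rule, all parents of $i$ lie in $K\cup I$. Moreover, each node of $K\cup I\cup\{t\}$ either has no incoming arrow or is an indirect cause of $i$, so none is a descendant of $i$. Consider a path from $i$ to $t$. If its first step is to a parent of $i$, that parent blocks it. Otherwise it starts along an arrow out of $i$. It cannot follow arrows all the way to $t$, so it reaches a collider that is a descendant of $i$. Neither this collider nor any of its descendants lies in $K\cup I$, so the path is again blocked. Hence the rule applies.
\end{proof}

\end{document}
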